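\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nm}{\|\mu\|}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\begin{center}
{\Large\bf Replica Symmetry Breaking in the 2D Random Ising and Baxter Models
to All Orders of the Renormalization Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feldman, Izyumov and Dotsenko concluded from the one-loop renormalization
group (RG) that replica symmetry breaking (RSB) always dies out in the weakly
disordered two-dimensional Ising and Baxter models. We determine the
asymptotic flow of the Parisi coupling function $g(x)$ at every loop order,
and for any number of coupled Ising models. For a small nondecreasing $g\ge0$,
the Ising flow returns to the replica-symmetric one, with its $\ln\ln$
specific heat, if and only if $g(0)>0$. For $g(0)=0$ other singularities
appear, and a decreasing $g$ never reaches the symmetric asymptotics. We also
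classify the Baxter flows. Even when the symmetry is restored, its breaking
leaves a universal trace: the $p$-th moment of the critical Ising spin
correlation at distance $r$ is multiplied by $(\ln\ln r)^{p(p-1)/4}$.
\end{abstract}

Weak bond disorder changes the critical exponents of a ferromagnet whose pure
specific heat exponent is positive \cite{harris}. The two-dimensional Ising
model is the marginal case. Its disorder coupling decays as $1/\xi$, where
$\xi$ is the logarithm of the length scale, and its specific heat $C$ diverges
as $\ln\ln(1/|\tau|)$ in the reduced temperature $\tau$ \cite{ising}. The
$p$-th moment of the critical spin correlation behaves as
$r^{-p/4}(\ln r)^{p(p-1)/8}$ \cite{ludwig}. The same specific heat is found in
the Baxter model \cite{baxter} and in $N$ coupled Ising models \cite{cardy}
when the four-spin coupling $\lambda$ is positive.

These results assume replica symmetry (RS). It was proposed in \cite{dhss}
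that the many local minima of a disordered system turn the disorder coupling
into a Parisi matrix \cite{sg}, described by a function $g(x)$ on $[0,1]$.
Perturbations of this form destabilize the RS flow in the random field XY
model \cite{doussal}, in the $\phi^4$ theory near four dimensions
\cite{dhss,df} and in the 2D Potts model \cite{ddpp}.

Stability of the 2D Ising model was announced in \cite{ddpp}. Feldman, Izyumov
and Dotsenko \cite{fid} then analysed the one-loop equations of the Ising and
Baxter models. They concluded that every starting function becomes flat and
that the critical behaviour is the RS one. Two-loop studies of the fixed
points of the $\phi^4$ theory in fixed dimension also favour stability
\cite{ppf}. On the rigorous side, a spin-glass phase is excluded away from
criticality \cite{krz}. For weak Ising bond disorder, recent preprints obtain
the SLE$_3$ limit and, conditionally on certain estimates, the growth
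$(\ln r)^{1/4+o(1)}$ of the relative second moment \cite{oai}. These rigorous
statements do not describe the flow of RSB couplings.

One loop does not by itself settle the question. At that order an
infinitesimal RSB perturbation keeps a constant ratio to the RS coupling, and
the restoring force is nonlinear. The two-loop term acts already in the linear
approximation, and it is the term that destabilizes the Potts model
\cite{ddpp}.

In this Letter we solve the problem at every loop order. For weak
nondecreasing $g\ge0$ we show that the Ising flow returns to the RS flow
exactly when $g(0)>0$, and we find the rate of return. We classify the flows
with $g(0)>0$ for the Baxter model and for every $N\ge3$. The conclusions of
\cite{fid} turn out to need three corrections. Stability fails for some
starting functions. The end point of the flow on the Baxter line depends on
the RSB. Most importantly, RSB changes the leading asymptotics of correlations
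even when it dies out. For every weak nonconstant nondecreasing $g$ with
$g(0)>0$, every $N$ and $\lambda\ge0$, we obtain
\begin{equation}\label{main}
\overline{\langle\sigma(0)\sigma(r)\rangle^p}\simeq
c_p\,r^{-p/4}(\ln r)^{p(p-1)/8}(\ln\ln r)^{p(p-1)/4},\qquad p=1,2,\dots
\end{equation}
The exponent of the last factor does not depend on the size or shape of the
RSB.

``Every order'' means that the RG functions are truncated at an arbitrary
finite number $L$ of loops. The required smallness of the couplings depends on
$L$, and the logarithmic exponents do not. As in \cite{fid}, the limit
$n\to0$ in the number of replicas is taken by Parisi's rules, and observables
are read off from the flow by the standard RG formulas. We make no claim that
a given lattice model generates RSB. Below, $\simeq$ means that a ratio tends
to one, and $\asymp$ that it lies between positive constants. The letter $c$
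denotes positive constants, which may depend on the starting point. A
subscript $0$ on a coupling refers to $\xi=0$.

\vspace{5mm}
{\bf The Renormalization Group Equations}

We consider $N$ coupled Ising models (``colours''), so that $N=1$ is the Ising
model and $N=2$ the Baxter model. After replication there are $nN$ Majorana
fermions, with unit-normalized energy operators $\varepsilon_j$. The
perturbation of the critical Hamiltonian is
\[
\int d^2r\Big[\tau\sum_j\varepsilon_j
-\frac1{2\pi}\sum_{j<k}G_{jk}\,\varepsilon_j\varepsilon_k\Big].
\]
For fermions in different replicas $a,b$, with mutual Parisi level $x_{ab}$,
we have $G_{jk}=g(x_{ab})$. For different colours of one replica
$G_{jk}=\tilde g\equiv g(1)+\lambda$, and $G_{jj}=0$. For $N=1$ we put
$\lambda=0$. This normalization absorbs the factor $1/\pi$ of \cite{fid}.

Each term of perturbation theory is a product of $G$'s times an integral that
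depends only on which indices coincide. Correlators with an odd number of
factors $\varepsilon_j$ vanish by duality. In any scheme respecting the
symmetries, the flow at $L$ loops therefore has the form
\begin{equation}\label{rg}
\frac{dG_{jk}}{d\xi}=\sum_lG_{jl}G_{lk}+\sum_\Gamma \beta_\Gamma\,\Gamma_{jk}(G),
\qquad j\ne k .
\end{equation}
Here $\Gamma$ runs over finitely many connected graphs with two roots $j,k$
and at least three edges. Each edge stands for a factor $G$. The other
(``free'') vertices have even degree and are summed without restriction, since
restrictions can be removed by inclusion and exclusion. We shall not need the
values of the numbers $\beta_\Gamma$.

Let $Z$ and $Z_S$ be the renormalization factors of $\tau$ and of the operator
$\prod_{j\in S}\sigma_j$, with the pure scaling removed. They obey
\cite{ludwig,fid,ddp}
\begin{equation}\label{Z}
\frac{d\ln Z}{d\xi}=\sum_kG_{jk}+\dots,\qquad
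\frac{d\ln Z_S}{d\xi}=\frac14\sum_{j<k\in S}G_{jk}+\dots
\end{equation}
The dots are graphs with at least two edges, in which every vertex is
connected to $j$, respectively to $S$.

It is convenient to encode $G$ by a measure on $[0,N]$:
\begin{equation}\label{mu}
G=\int(B_y-\one)\,d\mu(y),\qquad \mu=u\,\delta_0+\nu+\lambda\,\delta_N .
\end{equation}
The entry $(B_y)_{jk}$ is $1$ if $j$ and $k$ lie in a common block of $y$
fermions, and $0$ otherwise. Further, $u=g(0)$, and $\nu$ is the measure on
$(0,N)$ with $\nu((0,Nx])=g(x)-g(0)$. We take $g$ of bounded variation,
right-continuous, and continuous at $x=1$. After the continuation $n\to0$, a
larger $y$ labels a finer partition, and the row sum of $B_y$ is $y$. The unit
matrix $\one$ is the finest of all and has row sum $1$. We write $\nm$ for the
total variation, and put
\[
h(y)=\int_{[0,y]}z\,d\mu(z),\qquad H=h(N^-),\qquad D=g(1).
\]
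The row sum of $G$ is $-b$, where
\begin{equation}\label{b}
b=\int(1-y)\,d\mu=D-H-(N-1)\lambda
=u+\int_0^N\frac{h(y)}{y^2}\,dy-\Big(1-\frac1N\Big)h(N).
\end{equation}

We can now evaluate an arbitrary graph with $m$ edges. Insert (\ref{mu}) and
expand. Up to a sign, each edge carries a variable $y$, integrated with
$d\mu(y)$, and one of the matrices $B_y$, $\one$. Choose a free vertex $l$.
Among its edges choose one with the finest partition, say $(l,l')$, breaking
ties by a fixed rule. This edge forces $l$ into the block of $l'$, and inside
that block no other factor depends on $l$. The sum over $l$ therefore merges
$l$ with $l'$ and gives a factor $y$ or $1$. Edges that become loops equal
$1$.

Repeating this step removes all free vertices. What remains is a bounded
function of the $y$'s times a product of block matrices between the roots.
Hence every graph in (\ref{rg}) and (\ref{Z}) is $O(\nm^m)$. In a graph of
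(\ref{rg}) at least one edge survives between $j$ and $k$, and the product of
the surviving edges equals the finest of them. For $j\ne k$ this is either
zero or $(B_y-\one)_{jk}$, with $y$ one of the integration variables.
Integration over the other variables gives
\[
\Gamma_{jk}=\int(B_y-\one)_{jk}\,R_\Gamma(y)\,d\mu(y),\qquad
\sup_y|R_\Gamma(y)|=O(\nm^{m-1}).
\]
This multilinear formula passes from step functions to all finite measures.
Indeed, if the $y$'s are rounded down to multiples of $2^{-i}N$, their order
relations are exact for large $i$, and dominated convergence applies.

The one-loop term follows from $B_yB_z=\max(y,z)B_{\min(y,z)}$. Altogether,
{\it at every loop order the flow is multiplicative}:
\begin{equation}\label{flow}
\frac{d\mu(dy)}{d\xi}=\big[-2b-h(y)-h(y^-)+R(y)\big]\,\mu(dy),
\qquad |R(y)|\le K\nm^2 .
\end{equation}
The bound holds for $\nm\le1$, with $K$ depending only on $N$ and the graph
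terms in (\ref{rg}). For $L=1$ we have $K=0$. The right-hand side is a
polynomial map of the Banach space of finite measures, so the solution is
unique and continues as long as $\nm$ stays bounded. It equals $\mu_0$ times a
positive function. In particular the monotonicity of $g$, its plateaus, and
the signs of $u$ and $\lambda$ are preserved.

We integrate (\ref{flow}) by extending the one-loop method of \cite{df,fid}.
Multiply by $y$, integrate, and use $d(h^2)=[h(y)+h(y^-)]\,dh$. For $y<N$, and
for left limits including $N^-$, this gives
\[
\frac{dh(y)}{d\xi}=h(y)\big[-2b-h(y)+\bar R(y)\big].
\]
If $\nu$ has one sign, $\bar R$ is an average of $R$ and obeys the same bound
(we set $\bar R=0$ where $h=0$). If $L=1$, then $\bar R=0$ for any $\nu$.
Define
\[
A=e^{-2\int b},\quad s=\int A,\quad Q(y)=e^{\int h(y)},\quad
P=e^{\int H},\quad U=e^{N\int\lambda},
\]
and $F(y)=e^{\int R(y)}$, $\bar F(y)=e^{\int\bar R(y)}$, where all integrals
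run over the scale from $0$ to $\xi$. Then
\begin{align}
u&=u_0AF(0),&
\nu(dy)&=\frac{AF(y)}{Q(y)Q(y^-)}\,\nu_0(dy),\label{s1}\\
h(y)&=\frac{h_0(y)A\bar F(y)}{Q(y)},&
Q(y)&=1+h_0(y)\int_0^s\bar F(y)\,ds',\label{s2}\\
\lambda&=\frac{\lambda_0AF(N)}{P^2U},&
U&=1+N\lambda_0\int_0^s\frac{F(N)}{P^2}\,ds'.\label{s3}
\end{align}
In (\ref{s2}) and (\ref{s3}) the second formula follows from the first,
because $dQ/d\xi=hQ$ and $dU/d\xi=N\lambda U$. For $L=1$, eq.~(\ref{s2}) also
holds at $y=N$. Then (\ref{b}) and $d\ln A/ds=-2b/A$ reduce the flow to
quadratures:
\begin{equation}\label{quad}
A=[1+sh_0(N)]^{2-2/N}
\exp\Big\{-2u_0s-2\int_0^N\ln[1+sh_0(y)]\frac{dy}{y^2}\Big\},
\quad \xi=\int_0^s\frac{ds'}{A}.
\end{equation}

Call a trajectory {\it infrared free} if it stays in $\nm\le1$ for all $\xi$
and $\int_0^\infty\nm^2d\xi<\infty$. On such a trajectory $\nm\to0$, because
$d\nm/d\xi=O(\nm^2)$. The factors $F$, $\bar F$ and $Z^2/A$ converge, and they
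lie between positive constants uniformly in $y$ and $\xi$. The specific heat
is proportional to $\int_0^{\xi_\tau}Z^2[1+O(\nm)]\,d\xi$, where
$\xi_\tau\simeq\ln(1/|\tau|)$ is the scale at which the mass becomes of order
one. It is thus finite if $s(\infty)<\infty$, and otherwise
\begin{equation}\label{C}
C\simeq c\,s(\xi_\tau).
\end{equation}

We shall use two consequences of these formulas. First,
\begin{equation}\label{star}
\nm\le cA\ \text{ for all }\xi\quad\Longrightarrow\quad s(\infty)=\infty .
\end{equation}
Otherwise $\int|b|\,d\xi$ would converge and $A$ would have a positive limit,
which contradicts $\int A\,d\xi<\infty$. Second, on an infrared free
trajectory with $\nu\ge0$ and $s(\infty)=\infty$,
\begin{equation}\label{lim}
Q(y)\simeq cs,\quad h(y)\simeq A/s\quad\text{if }h_0(y)>0;
\qquad \|\nu\|/A\to0 .
\end{equation}
The first two limits follow from (\ref{s2}). The third follows from (\ref{s1})
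by dominated convergence, since $Q\ge1$ and $h_0>0$ almost everywhere with
respect to $\nu_0$.

Finally we recall a standard property of Parisi's rules \cite{sg,bs}. As
$n\to0$, the normalized sum $\frac{(n-p)!}{n!}\sum$ over $p$ distinct replicas
becomes an expectation $\mathbb E$ over a {\it probability} law for their
mutual levels $x_{ab}$. Each $x_{ab}$ is uniform on $[0,1]$, and
\begin{equation}\label{prob}
\text{Prob}\,(\text{all }x_{ab}>x)=\prod_{i=1}^{p-1}\Big(1-\frac xi\Big)>0,
\qquad 0\le x<1 .
\end{equation}

\vspace{5mm}
{\bf The Ising Model}

Here $N=1$ and $y=x$. Let $g$ be nonnegative, nondecreasing and not
identically zero. This is the usual Parisi class, in which the increments of
$g$ are variances of hierarchical random masses. Then $\mu\ge0$ and $\nm=D$.
Since $\int[h(y)+h(y^-)]\,d\mu=\iint\min(y,z)\,d\mu\,d\mu$, eq.~(\ref{flow})
gives
\[
\frac{dD}{d\xi}=-2D^2+\iint\max(y,z)\,d\mu\,d\mu+\int R\,d\mu .
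\]
Assume $D_0\le1$ and $KD_0\le1/2$. The right-hand side then lies between
$-3D^2$ and $-D^2/2$. Thus $D\asymp1/\xi$ and the trajectory is infrared free,
whatever the shape of $g$. By (\ref{s1}) and (\ref{star}) we have
$s(\infty)=\infty$, so (\ref{lim}) holds. The outcome depends on the starting
value $g(0)$.

\medskip
1) $g(0)>0$

By (\ref{s1}) and (\ref{lim}), $\|\nu\|/u\to0$. Hence $b/u\to1$ and
$d(1/u)/d\xi=[2b-R(0)]/u\to2$. It follows that $u\simeq1/(2\xi)$,
$A\simeq c/\xi$ and $s\simeq c\ln\xi$, with the same $c$. Therefore, at every
loop order,
\begin{equation}\label{RS}
g(x,\xi)\simeq\frac1{2\xi}\ \text{ uniformly in }x,\qquad
Z\simeq\frac c{\sqrt\xi},\qquad C\simeq c\ln\ln\frac1{|\tau|}.
\end{equation}
The same formulas give the rate at which the symmetry is restored:
\begin{equation}\label{rate}
\frac{g(1,\xi)-g(0,\xi)}{g(0,\xi)}\asymp
\int\frac{d\nu_0(y)}{[1+h_0(y)\ln\xi]\,[1+h_0(y^-)\ln\xi]},
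\end{equation}
\begin{equation}\label{gap}
h(y,\xi)\simeq\frac1{\xi\ln\xi}\quad\text{wherever }h_0(y)>0 .
\end{equation}
For a smooth starting function with $g'(0)>0$, the ratio (\ref{rate}) is of
order $(\ln\xi)^{-1/2}$. For nonconstant $g$ it never decays faster than
$1/\ln\xi$, because $g(1)-g(0)\ge H$. The rate
$g'(x,\xi)\sim1/(\xi\ln^2\xi)$ of \cite{fid} is thus correct at fixed $x$ with
$h_0(x)>0$, but it is not uniform.

\medskip
2) $g(0)=0$

Now $g(0,\xi)=0$ for all $\xi$ while $g(1,\xi)\asymp1/\xi$, so the symmetry is
not restored. By (\ref{lim}), $d\ln A/ds=-2b/A\to0$. Hence
$\xi=\int ds/A=e^{o(s)}$, and
\[
C/\ln\ln(1/|\tau|)\to\infty .
\]
The singularity is found from $b=\int_0^1h\,dy/y^2$ and the uniform estimate
$h/A\asymp h_0/(1+sh_0)$, which follows from (\ref{s2}).

If $g(x)\simeq cx^\theta$ as $x\to0$, with $\theta>0$, then
$h_0\asymp y^{1+\theta}$ and $b/A\asymp s^{-\theta/(1+\theta)}$. Both
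$\ln(1/A)$ and $\ln\xi$ are then of order $s^{1/(1+\theta)}$, so
\begin{equation}
C\asymp\Big(\ln\ln\frac1{|\tau|}\Big)^{1+\theta}.
\end{equation}

If $g$ vanishes for $x<x_*$ and is positive for $x>x_*$, with $0<x_*<1$, then
$sb/A\to\int_{x_*}^1dy/y^2=1/x_*-1$ by (\ref{lim}) and dominated convergence.
This gives $A=s^{2-2/x_*+o(1)}$ and $\xi=s^{2/x_*-1+o(1)}$, so
\begin{equation}
C=\Big(\ln\frac1{|\tau|}\Big)^{x_*/(2-x_*)+o(1)}.
\end{equation}
This is the exponent of the RS theory with $x_*$ replicas.

\medskip
3) Other starting functions

Let $g$ be nonincreasing and not constant, so that $\nu\le0$ and $H_0<0$.
Suppose that the trajectory is infrared free. Since $P>0$, eq.~(\ref{s2}) at
$y=N^-$ forces $s(\infty)<\infty$. But $b\le u\le cA$, so $\int b\,d\xi$ is
bounded above and $A$ is bounded below. This gives $s(\infty)=\infty$, a
contradiction. The argument can be started at any scale. Hence {\it at no loop
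order does a decreasing function reach the asymptotics} (\ref{RS}), however
close to a constant it is initially.

At one loop, eq.~(\ref{quad}) decides all remaining cases. If $h_0(y)<0$
somewhere, then $Q(y)>0$ bounds $s$. Also $1/A$ is bounded, since
$\ln(1+z)\le z$ and $\int|h_0|\,dy/y^2\le\|\nu_0\|$. So $\xi$ is bounded,
which means that $\nm$ diverges at a finite scale.

If $h_0\ge0$, the integral in the exponent of (\ref{quad}) is $o(s)$. For
$u_0<0$ the scale $\xi$ is again bounded, and for $u_0=0$ the value $g(0)$
stays zero. For $u_0>0$ the solution is global and $s\to\infty$. Moreover
$Q(y)Q(y^-)\to\infty$ almost everywhere with respect to $|\nu_0|$, because a
function of bounded variation has no variation on the set where it and its
left limit vanish. The argument of case 1 then applies. Thus {\it at one loop}
(\ref{RS}) {\it holds if and only if the starting function satisfies}
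\[
g(0)>0\qquad\text{and}\qquad xg(x)\ge\int_0^xg(x')\,dx'\quad\text{for all }x .
\]

\vspace{5mm}
{\bf The Baxter Model}

We now take $N\ge2$, a nondecreasing $g$ with $g(0)>0$, and $\lambda$ of
either sign. The disorder may grow at first, so we must show that the flow
stays at weak coupling.

Let $\mu_+$ be the positive part of $\mu$ and $\lambda_-=\max(-\lambda,0)$.
Put $v=\mu([0,1])=g(1/N)$ and $v\rho=\mu_+((1,N])$, so that
$\nm=v(1+\rho)+\lambda_-$. From (\ref{b}),
\[
b\ge v-h(1)-(N-1)(v\rho-\lambda_-).
\]
The integral of $h(y)+h(y^-)$ against $\mu$ over $[0,1]$ equals
$\iint_{[0,1]^2}\min(y,z)\,d\mu\,d\mu$. It lies between $2vh(1)-v^2$ and
$2vh(1)$. The integral against $\mu_+$ over $(1,N]$ is at least
$2h(1)v\rho+(v\rho)^2$. Eq.~(\ref{flow}) therefore gives
\[
\frac{d\ln v}{d\xi}\le-v+2(N-1)(v\rho-\lambda_-)+K\nm^2,\qquad
\frac{d\rho}{d\xi}\le\rho\,\big(-v\rho+2K\nm^2\big).
\]
Define
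\[
V=v(1+\rho)^{2N^2}\ \ge\ \|\mu_+\| .
\]
We use the inequality
\[
-1+2(N-1)\rho-\frac{2N^2\rho^2}{1+\rho}\le-\frac{1+\rho}2,
\]
which is equivalent to $[1-2(N-1)\rho]^2+(4N-1)\rho^2\ge0$. It yields
\begin{equation}\label{lyap}
\frac{d\ln V}{d\xi}\le-\frac12\nm+(4N^2+1)K\nm^2\le-\frac14\nm,
\qquad \int\|\mu_+\|\,\nm\,d\xi\le4V_0,
\end{equation}
as long as $\nm\le\epsilon$. Here $\epsilon>0$ is a small constant that depends
only on $N$ and the RG functions. Eq.~(\ref{flow}) at $y=N$ reads
\begin{equation}\label{lam}
\frac{d\lambda}{d\xi}=\lambda\,[-2D+(N-2)\lambda+R(N)].
\end{equation}

For $N\ge3$ we assume $W\equiv V_0+|\lambda_0|\le\epsilon$. This holds for any
fixed shape of $\mu_0$ at small enough amplitude. If $\lambda<0$,
eq.~(\ref{lam}) gives $d\ln|\lambda|/d\xi\le-\nm/2$. So $V$ and $\lambda_-$ do
not increase, and $\nm\le V+\lambda_-\le\epsilon$ for all $\xi$. Moreover
$\int\nm^2d\xi\le4V_0+2|\lambda_0|$, so the trajectory is infrared free.

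For the Baxter model, $N=2$, it suffices to assume $\|\mu_0\|\le\epsilon$, with
no condition on the shape. Here we use the known fact that the pure model is a
line of fixed points \cite{B}: for two fermions the right-hand side of
(\ref{rg}) vanishes at each order. Every term of $R(2)$ therefore contains a
factor $u$ or $\nu$, and $R(2)=O(D\nm)$.

Consider next (\ref{rg}) for $\tilde g$, where both roots lie in one replica.
The terms with all vertices in that replica cancel, for the same reason. In
any other term the number of edges leaving that replica is positive, since the
graph is connected. It is also even, since the free vertices have even degree.
Write the sum over distinct replicas as a constant times $\mathbb E$, and apply
the Schwarz inequality to two such edges. A graph with $m\ge3$ edges then
contributes $O(\nm^{m-2})\int_0^1g^2dx$. Thus
\begin{equation}\label{two}
\frac{d\tilde g}{d\xi}=-2[1+O(\nm)]\int_0^1g^2dx,\qquad
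\frac{d\lambda}{d\xi}=-2[1+O(\nm)]\,\lambda D .
\end{equation}
Choose $\epsilon$ so that both brackets lie between $3/4$ and $5/4$. Then
$\nm=\tilde g+2\lambda_-$ does not increase, and (\ref{lyap}) holds for all
$\xi$. For $\lambda\ge0$ the trajectory is infrared free. For $\lambda<0$ we
have $\int\nm^2d\xi\le12V_0$ as long as $|\lambda|<2D$. So the trajectory is
infrared free unless $|\lambda|\ge2D$ at some scale.

The function $U$ is monotone, and there are three possibilities.

\medskip
1) Infrared free, with $\lim U>0$

This includes every $\lambda_0\ge0$. By (\ref{s1}) and (\ref{s3}) we have
$\nm\le cA$, so $s(\infty)=\infty$. If $g$ is not constant, then $P\simeq cs$,
the limit of $U$ is finite, and $\lambda=O(A/s^2)$. If $g$ is constant, then
$P=1$. In that case (\ref{s3}) requires $\lambda_0\ge0$, and $U\simeq cs$ when
$\lambda_0>0$. In all these cases $\lambda/A\to0$. The Ising argument then
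applies unchanged, and (\ref{RS})--(\ref{gap}) hold with $\lambda/g\to0$.

\medskip
2) Infrared free, with $\lim U=0$ and $s(\infty)=\infty$

By (\ref{s3}) this requires $\lambda_0<0$ and $H_0>0$. For any such starting
point put $f=N|\lambda_0|F(N)/[H_0\bar F(N^-)]$. Eqs.~(\ref{s2}) and
(\ref{s3}) become
\begin{equation}\label{UP}
U=1-\int_1^Pf\,\frac{dP'}{P'^2},\qquad \frac{N|\lambda|}H=\frac f{PU}.
\end{equation}
In the present case $P\simeq cs\to\infty$ and $U=\int_P^\infty f\,dP'/P'^2$.
Hence $PU\to\lim f$ and $N\lambda/H\to-1$. Again $\lambda/A\to0$, and
(\ref{RS})--(\ref{gap}) hold. This borderline case has no RS counterpart.

\medskip
3) All other trajectories

For $N\ge3$ these are infrared free with $s(\infty)<\infty$, so the specific
heat is finite. For $N=2$ we must have $\lambda<0$, and $|\lambda|\ge2D$ at
some scale. Otherwise the trajectory would be infrared free with
$\nm\le3D\le cA$, and (\ref{star}) would put it in case 1 or 2. By (\ref{two})
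and $D=\tilde g-\lambda$, whenever $|\lambda|\ge2D$,
\[
\frac{dD}{d\xi}\le-\frac32|\lambda|D,\qquad
\frac d{d\xi}\frac D{|\lambda|}\le
\frac D{|\lambda|}\Big(\frac52D-\frac32|\lambda|\Big)\le-\frac D4 .
\]
So $|\lambda|\ge2D$ persists and $\int D\,d\xi<\infty$. By (\ref{two}),
$\lambda$ tends to some $\lambda_*<0$, and $D$ and $\lambda-\lambda_*$ decay
exponentially. The critical behaviour is that of the pure Baxter model at
coupling $\lambda_*$.

\medskip
It remains to locate the boundary between these cases for $\lambda_0<0$. If
$H_0=0$ we are in case 3. If $H_0>0$, the bounds on $\int\nm^2d\xi$ show that
$f$ stays within a factor $e^{24KW}$ of $N|\lambda_0|/H_0$. For $N=2$ this
holds as long as $|\lambda|<2D$. In cases 1 and 2 we have $P\to\infty$, so
positivity of $U$ in (\ref{UP}) requires $N|\lambda_0|\le e^{24KW}H_0$.

Conversely, let $q=e^{24KW}N|\lambda_0|/H_0<1$. Then
$U\ge1-q(1-1/P)\ge\max(1-q,1/P)$. By (\ref{UP}), $N|\lambda|\le H\le ND$, so
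$|\lambda|$ never reaches $2D$, and $\lim U\ge1-q$. Finally,
$H=N[g(1)-\bar g]$ with $\bar g=\int_0^1g\,dx$. In terms of the starting
couplings we have shown that
\begin{equation}\label{crit}
\begin{aligned}
\lambda&>-e^{-24KW}[g(1)-\bar g]&&\Longrightarrow\ \text{case 1},\\
\lambda&<-e^{24KW}[g(1)-\bar g]&&\Longrightarrow\ \text{case 3}.
\end{aligned}
\end{equation}
For $K=0$ this is the criterion of \cite{fid}, the sign of $\tilde g-\bar g$.

The end point $\lambda_*$ can be computed exactly at one loop. Let
$w=\bar g-\tilde g>0$ at $\xi=0$, so that $h_0(2)=-2w$ and $PU=1-2ws$. Since
$A\to0$, eq.~(\ref{quad}) gives $s\to1/(2w)$, and hence $P\to|\lambda_0|/w$.
Inserting (\ref{quad}) in (\ref{s3}) we obtain
\begin{equation}\label{end}
\lambda_*=-w\exp\Big\{-\frac{g(0)}w-\int_0^1\frac{dx}{x^2}
\ln\Big[1+\frac1w\int_0^xx'\,dg(x')\Big]\Big\},
\end{equation}
where $g$ is the starting function. The first term in the exponent is the RS
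result \cite{baxter,fid}. The second is nonzero for every nonconstant $g$. RSB
thus moves the end point, and with it the specific heat exponent.

\vspace{5mm}
{\bf The Spin Correlations}

The second moment of the spin correlation was proposed as a test of RSB in the
Potts model in \cite{ddp}. We use the same prescription for all moments. Let
$S$ consist of one fixed colour in $p$ distinct replicas. At $\tau=0$ and
$\xi=\ln r$,
\begin{equation}\label{mom}
\overline{\langle\sigma(0)\sigma(r)\rangle^p}
=c\,r^{-p/4}\;\mathbb E\,Z_S^2(\xi)\,[1+O(\nm)] .
\end{equation}
Consider case 1 of the Ising model, or case 1 or 2 for $N\ge2$. Since
$g(x)=D-\nu((Nx,N))$, eq.~(\ref{Z}) gives
\[
Z_S^2=\Big(e^{\int D}\Big)^{p(p-1)/4}\,Y,\qquad
Y=\exp\int_0^\xi\Big[-\frac12\sum_{a<b}\nu\big((Nx_{ab},N)\big)
+O(\nm^2)\Big]d\xi' .
\]
The factor $Y$ is uniformly bounded and converges for each configuration of
the $x_{ab}$, because $\nu\ge0$ and $\nm^2$ is integrable. If $g$ is constant,
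its limit is positive.

If $g$ is not constant, choose $x<1$ with $h_0(Nx)>0$. By (\ref{s1}),
(\ref{s2}) and the monotonicity of $Q$ in $y$, we have
$\nu((Nx,N))\le cA/(1+s)^2$, which is integrable in $\xi$. The limit of $Y$ is
therefore positive when all $x_{ab}>x$. This event has positive probability by
(\ref{prob}). In both cases, by bounded convergence, $\mathbb E\,Y$ tends to a
positive constant.

The remaining factor is given exactly by (\ref{b}):
\[
e^{\int D}=A^{-1/2}\,P\,U^{1-1/N}.
\]
We have found $A\simeq c/\xi$ and $s\simeq c\ln\xi$, as well as the behaviour
of $P$ and $U$ in each case. They give
$e^{\int D}\simeq c\,\xi^{1/2}(\ln\xi)^\kappa$, with the following values:
\begin{center}
\begin{tabular}{lccc}
flow & $P$ & $U$ & $\kappa$\\ \hline
RS, $\lambda=0$ & $1$ & $1$ & $0$\\
RS, $\lambda>0$ & $1$ & $\simeq cs$ & $1-1/N$\\
RSB, case 1 (any $N\ge1$) & $\simeq cs$ & $\simeq c$ & $1$\\
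RSB, case 2 ($N\ge2$) & $\simeq cs$ & $\simeq c/s$ & $1/N$
\end{tabular}
\end{center}
Inserting this in (\ref{mom}) we find, at every loop order,
\begin{equation}
\overline{\langle\sigma(0)\sigma(r)\rangle^p}\simeq
c_p\,r^{-p/4}(\ln r)^{p(p-1)/8}(\ln\ln r)^{\kappa\,p(p-1)/4},\qquad c_p>0 .
\end{equation}
The first row of the table is Ludwig's law \cite{ludwig}, and the third is
(\ref{main}). The new factor comes from (\ref{gap}). The mass is renormalized
by $b$, whereas a pair of replicas is coupled by $g(x)$, which exceeds $b$ by
about $1/(\xi\ln\xi)$. This excess is small compared with $b$, but its
integral over the scale diverges.

\vspace{5mm}

To conclude, for weak nondecreasing Parisi couplings with $g(0)>0$, the RS
thermodynamics of the 2D random Ising model is stable at every order of
perturbation theory. The same holds for the Baxter and $N$-colour models in
their Ising-like regime, whose boundary is located by (\ref{crit}). Neither
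hypothesis on $g$ can simply be dropped. The breaking nevertheless remains
visible in all moments of the spin correlation beyond the first. In the Ising
model the relative second moment grows as $(\ln r)^{1/4}$ with replica
symmetry, and as $(\ln r)^{1/4}(\ln\ln r)^{1/2}$ without it. Both laws are
compatible with the estimate $(\ln r)^{1/4+o(1)}$ of \cite{oai}. A lattice
estimate accurate up to constant factors would distinguish them.

\end{document}
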